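\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{{\mathcal H}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Weak factorization of closed forms]{An elementary proof of weak factorization for closed forms in $\Ha^{\log}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Feuto, Grellier and Ky showed that every closed form with coefficients in $\Ha^{\log}(\R^n)$ is a series of wedge products of closed forms in $\Ha^1$ and in $BMO$, with control of the norms. We give a short proof, valid in all degrees. We write a primitive of the form as an integral along vertical lines in the upper half-space, and cut this integral at heights given by a maximal function. The chain rule then produces bounded exact atoms, which are all factorized by one formula. No square function, tent space, Muckenhoupt weight or earlier atomic decomposition is used.
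\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$ and $\varphi\in\mathcal C_c^\infty(\R^n)$ of integral $1$. Write $\varphi_t(x)=t^{-n}\varphi(x/t)$ and, for a tempered distribution $f$, put $f^+=\sup_{t>0}|f*\varphi_t|$. Let
$$\theta(x,t)=\frac{t}{\log(e+|x|)+\log(e+t)}$$
and
$$\|g\|_{L^{\log}}=\inf\Big\{\lambda>0:\int_{\R^n}\theta\big(x,|g(x)|/\lambda\big)\,dx\le1\Big\}.$$
The Hardy spaces $\Ha^1$ and $\Ha^{\log}$ are defined by the finiteness of $\|f\|_{\Ha^1}=\|f^+\|_{L^1}$ and $\|f\|_{\Ha^{\log}}=\|f^+\|_{L^{\log}}$. Since constants matter in a product, $BMO$ is normed by
$$\|v\|_{BMO^+}=\int_{(0,1)^n}|v|\,dx+\sup_B\frac1{|B|}\int_B|v-v_B|\,dx,$$
where $v_B$ is the mean of $v$ on the ball $B$. The same definitions apply to differential forms, and the index $d$ denotes the subspace of closed forms.

Products of functions in $\Ha^1$ and $BMO$ were studied by Bonami, Iwaniec, Jones and Zinsmeister \cite{BIJZ}. Bonami, Grellier and Ky \cite{BGK} proved that they lie in $L^1+\Ha^{\log}$, and that div-curl products lie in $\Ha^{\log}$. The following converse is the main result of Bonami, Feuto, Grellier and Ky \cite[Theorem 5.1]{BFGK}.

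\begin{thm}\label{main}
Let $\ell,m\ge1$ and $\ell+m\le n$. For every $f\in\Ha^{\log}_d(\R^n,\Lambda^{\ell+m})$ there are $u_k\in\Ha^1_d(\R^n,\Lambda^\ell)$ and $v_k\in BMO_d(\R^n,\Lambda^m)$ such that
$$f=\sum_k u_k\wedge v_k\quad\text{in }\mathcal S',\qquad
\sum_k\|u_k\|_{\Ha^1}\|v_k\|_{BMO^+}\lesssim\|f\|_{\Ha^{\log}}.$$
\end{thm}

There is nothing to prove when $\ell+m>n$. The scalar version, \cite[Theorem 1.1]{BFGK}, reads as follows.

\begin{thm}\label{scalar}
For every $f\in\Ha^{\log}(\R^n)$ there are $u_k\in\Ha^1(\R^n)$ and $v_k\in BMO(\R^n)$ with $f=\sum_ku_kv_k$ in $\mathcal S'$ and $\sum_k\|u_k\|_{\Ha^1}\|v_k\|_{BMO^+}\lesssim\|f\|_{\Ha^{\log}}$.
\end{thm}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{BFGK}, modelled on the work of Lou and McIntosh \cite{LM} on $\Ha^1$. It starts from Ky's scalar atomic decomposition \cite{Ky} and passes to a tent space through weighted estimates for the area function. It then uses the atomic decomposition of that space \cite{HYY}, and returns by Calder\'on's formula and a reverse H\"older inequality. The resulting closed atoms are factorized by solving a boundary value problem, with two constructions according to the size and position of the support.

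Our purpose is to replace this chain by a direct computation. We write $f=d\int_0^\infty H(\cdot,t)\,dt$, where $H$ is controlled by a maximal function $N$ of $f$. We cut the integral at the heights $t=\dist(x,\{N\le2^k\})$. By the chain rule, the exterior derivative of the $k$-th slice consists of boundary terms, and these are $O(2^k)$. A Whitney partition of unity turns the slices into exact atoms. We remove the origin before taking this partition, so that the $BMO$ factor can always be chosen constant on the support of the atom. The other results of \cite{BFGK} (atoms for general growth functions, duality, and the div-curl lemma) are neither used nor reproved.

Several ingredients come from earlier work. The primitive $\int_0^\infty H\,dt$ is the potential map of Costabel, McIntosh and Taggart \cite{CMT}, who obtain their atoms through tent spaces. Cutting the half-space according to the level sets of a nontangential maximal function is the method of Calder\'on \cite{Ca} and Wilson \cite{W} for scalar $\Ha^p$ spaces. The derivative of a slice is a difference of two de Rham regularizations with variable radius, a device used for instance in \cite{Li}; a different bounded truncation of closed forms is due to Schiffer \cite{Sch}. Lemma \ref{sobolev} is the standard regular decomposition (compare \cite{BS}). The truncated logarithms and the splitting of $dx_I$ in Section 3 are adapted from \cite{BFGK}.

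Section 2 contains the atomic decomposition and Section 3 the factorization. Constants implicit in $\lesssim$ and $\sim$ depend only on $n$ and $\varphi$.

\section{Prerequisites and atomic decomposition}

\subsection{Prerequisites on Hardy spaces and coverings}

We use one fact about $\Ha^{\log}$: for each $\psi\in\mathcal C_c^\infty(\R^n)$,
\begin{equation}\label{max}
\Big\|\sup_{(y,t):\,|y-\cdot|<t}|f*\psi_t(y)|\Big\|_{L^{\log}}\le C_\psi\|f\|_{\Ha^{\log}}.
\end{equation}
This is immediate from the definition by the grand maximal function in \cite{Ky}, whose equivalence with the definition by $f^+$ is proved in \cite[Section 3]{LHY}.

We also use three textbook facts (see \cite{St}).
\begin{itemize}
\item[(a)] If $u\in L^2$ is supported in a ball $B$ and has mean zero, then $\|u\|_{\Ha^1}\lesssim|B|^{1/2}\|u\|_2$.
\item[(b)] The function $\log|x|$ is in $BMO$, and its translates and their truncations have uniformly bounded mean oscillation.
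\item[(c)] (Whitney) Let $U\subsetneq\R^n$ be open and $\sigma=\dist(\cdot,\R^n\setminus U)$. There are countably many balls $B=B(c,r)$ with $4r=\sigma(c)$ and with bounded overlap, and functions $0\le\eta_B\in\mathcal C_c^\infty(B)$, such that $\sum_B\eta_B=1$ on $U$ and $|\nabla\eta_B|\lesssim1/r$.
\end{itemize}
To get these constants in (c), take a maximal disjoint family of balls $B(c,\sigma(c)/20)$. The balls $B(c,\sigma(c)/8)$ then cover $U$.

\subsection{Prerequisites on the growth function}

Call a ball $B=B(c,r)$ \emph{remote} if $4r\le|c|$, and put
$$L(B)=1+\log^+|c|+\log^+(1/r).$$
On the double $2B$ of a remote ball we have $|x|\ge|c|/2\ge 2r$. Hence
\begin{equation}\label{weight}
r\,L(B)\lesssim(1+|x|)^2\qquad\text{for }x\in2B.
\end{equation}

\begin{lem}\label{growth}
Let $s,t,R>0$.
\begin{itemize}
\item[(i)] $\sum_{k\in\mathbb Z,\,2^k<s}\theta(x,2^k)\le4\,\theta(x,s)$.
\item[(ii)] $\int_{|x|<R}\frac R{|x|}\,\theta(x,t)\,dx\le4\int_{|x|<R}\theta(x,t)\,dx$.
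\item[(iii)] If $B$ is remote and $\int_B\theta(x,t)\,dx\le1$, then $t/L(B)\lesssim\theta(x,t)$ on $B$.
\end{itemize}
\end{lem}

\begin{proof}
The function $\theta$ increases with $t$ and decreases with $|x|$. Its denominator is at least $2$, so $\theta(x,2t)\ge\frac43\theta(x,t)$, which gives (i).

For the same reason $|x|^{1/2}\theta(x,t)$ increases with $|x|$. If $\theta_R$ is the value of $\theta(\cdot,t)$ on the sphere $|x|=R$, then $\theta_R\le\theta(x,t)\le(R/|x|)^{1/2}\theta_R$ for $|x|<R$. Since $n\ge2$, the mean of $(R/|x|)^{3/2}$ on this ball is $n/(n-\frac32)\le4$. This gives (ii).

In (iii), write $L=L(B)$. We have $\log(e+|x|)\lesssim L$ on $B$, so it suffices to show that $\log(e+t)\lesssim L$ when $t\ge1$. The assumption gives $t|B|\lesssim L+\log(e+t)\lesssim L\sqrt t$. Thus $t\lesssim L^2r^{-2n}$, and we take logarithms.
\end{proof}

\subsection{The atomic decomposition}

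\begin{prop}\label{atoms}
Let $1\le p\le n$ and $f\in\Ha^{\log}_d(\R^n,\Lambda^p)$. There are remote balls $B_i$ of radii $r_i$, numbers $\mu_i>0$, and $(p-1)$-forms $b_i$ supported in $B_i$, such that $f=\sum_idb_i$ in $\mathcal S'$ and
\begin{equation}\label{size}
\|b_i\|_\infty\le\mu_ir_i,\qquad\|db_i\|_\infty\le\mu_i,\qquad
\sum_i\frac{\mu_i|B_i|}{L(B_i)}\lesssim\|f\|_{\Ha^{\log}}.
\end{equation}
\end{prop}

\begin{proof}
Let $\iota_j$ be the interior product with the $j$-th basis vector, and let $\psi^j(x)=x_j\varphi(x)$. Define smooth functions on $\R^n\times(0,\infty)$, with values in $\Lambda^p$ and $\Lambda^{p-1}$, by
$$F(\cdot,t)=f*\varphi_t,\qquad H(\cdot,t)=\sum_{j=1}^n(\iota_jf)*\psi^j_t.$$
Differentiation gives $\partial_t\varphi_t=-\sum_j\partial_j(\psi_t^j)$. Cartan's formula and $df=0$ give $\partial_jf=d\iota_jf+\iota_jdf=d\iota_jf$. Therefore, with $d$ acting in $x$,
\begin{equation}\label{homotopy}
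\partial_tF=-dH.
\end{equation}

Let $N(x)=\sup_{|y-x|<t}\big(|F(y,t)|+|H(y,t)|\big)$. By \eqref{max}, $\|N\|_{L^{\log}}\lesssim\|f\|_{\Ha^{\log}}$. By homogeneity it suffices to assume that
\begin{equation}\label{normal}
\int_{\R^n}\theta(x,N(x))\,dx\le1
\end{equation}
and to bound the sum in \eqref{size} by a constant. For $k\in\mathbb Z$ put
$$\Omega_k=\{N>2^k\},\qquad\tau_k(x)=\dist(x,\R^n\setminus\Omega_k).$$
The set $\Omega_k$ is open, and it is not all of $\R^n$, by \eqref{normal}. So $\tau_k$ is finite and $1$-Lipschitz, and $\tau_{k+1}\le\tau_k$. If $t>\tau_k(x)$, the ball $B(x,t)$ contains a point where $N\le2^k$. Hence
\begin{equation}\label{above}
|F(x,t)|+|H(x,t)|\le2^k\qquad\text{for }t>\tau_k(x).
\end{equation}

\smallskip
\noindent\emph{Step 1: the slices.} Let
$$g_k(x)=\int_{\tau_{k+1}(x)}^{\tau_k(x)}H(x,t)\,dt.$$
We claim that
\begin{equation}\label{slice}
|g_k|\le2^{k+1}\tau_k,\qquad\|dg_k\|_\infty\le3\cdot2^k.
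\end{equation}
The first bound follows from \eqref{above}. For the second, define $g_k^\varepsilon$ by adding $\varepsilon>0$ to both limits of integration. This form is locally Lipschitz. By the chain rule and \eqref{homotopy}, almost everywhere,
$$dg_k^\varepsilon=\Big[\,d\tau\wedge H(\cdot,\tau)-F(\cdot,\tau)\Big]_{\tau=\tau_{k+1}+\varepsilon}^{\tau=\tau_k+\varepsilon}.$$
Now \eqref{above} gives $|dg_k^\varepsilon|\le2^k+2^{k+1}$, and also $|g_k^\varepsilon-g_k|\le3\cdot2^k\varepsilon$. Letting $\varepsilon\to0$ proves the bound for the distributional derivative $dg_k$.

\smallskip
\noindent\emph{Step 2: the atoms.} Apply (c) to $\Omega_k\setminus\{0\}$, for which the distance to the complement is $\sigma_k(x)=\min(\tau_k(x),|x|)$. Each resulting ball $B=B(c,r)$ is remote and contained in $\Omega_k$. On $B$ we have $\sigma_k\sim r$ and $\tau_k\sim\tau_k(c)\ge4r$. For each such pair $i=(k,B)$ put
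$$B_i=B,\qquad b_i=\eta_Bg_k,\qquad\mu_i=C\,2^k\tau_k(c)/r.$$
Since $db_i=d\eta_B\wedge g_k+\eta_B\,dg_k$, the first two bounds in \eqref{size} follow from \eqref{slice}, for a suitable constant $C$.

By \eqref{normal}, Lemma \ref{growth}(iii) applies to $B$ with $t=2^k$. It gives
$$\frac{\mu_i|B|}{L(B)}\lesssim\int_B\frac{\tau_k(x)}{\sigma_k(x)}\,\theta(x,2^k)\,dx.$$
Let $R_k=\tau_k(0)$. Then $\tau_k(x)/\sigma_k(x)\le1+R_k/|x|$, and $\{|x|<R_k\}\subset\Omega_k$. Using in turn the bounded overlap, Lemma \ref{growth}(ii), and Lemma \ref{growth}(i) with \eqref{normal}, we get
\begin{align*}
\sum_i\frac{\mu_i|B_i|}{L(B_i)}
&\lesssim\sum_k\int_{\Omega_k}\Big(1+\frac{R_k}{|x|}\Big)\theta(x,2^k)\,dx\\
&\lesssim\sum_k\int_{\Omega_k}\theta(x,2^k)\,dx\le4.
\end{align*}

\smallskip
\noindent\emph{Step 3: the sum.} Fix $x\ne0$ with $N(x)<\infty$, as is the case almost everywhere. Then $\tau_k(x)=0$ for large $k$. So each $t>0$ either lies in exactly one interval $(\tau_{k+1}(x),\tau_k(x)]$, or exceeds every $\tau_k(x)$. In the second case $H(x,t)=0$, by \eqref{above}. Thus
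$$\int_0^\infty|H(x,t)|\,dt\le\sum_k2^{k+1}\tau_k(x)\lesssim\sum_i\mu_ir_i\chi_{B_i}(x).$$
By \eqref{weight} and \eqref{size}, the right side belongs to $L^1((1+|x|)^{-2}dx)$. Hence
$$b:=\int_0^\infty H(\cdot,t)\,dt=\sum_kg_k=\sum_ib_i,$$
with absolute convergence in that space, and so $db=\sum_idb_i$ in $\mathcal S'$. Finally, by \eqref{homotopy},
$$d\int_{1/T}^TH(\cdot,t)\,dt=F(\cdot,1/T)-F(\cdot,T).$$
As $T\to\infty$, the left side tends to $db$ and $F(\cdot,1/T)$ tends to $f$, as distributions. By \eqref{above} with $k$ arbitrarily negative, $F(\cdot,T)\to0$ locally uniformly. So $db=f$.
\end{proof}

\section{Weak factorization}

We begin with the $BMO$ factor.

\begin{lem}\label{bmo}
Let $B$ be a remote ball. There are a bounded function $\gamma$ and bounded closed $1$-forms $\omega_1,\dots,\omega_n$, all of $BMO^+$ norm $\lesssim1$, such that $\gamma=L(B)$ and $\omega_j=L(B)\,dx_j$ on $2B$.
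\end{lem}

\begin{proof}
For $B=B(c,r)$, consider the bounded Lipschitz functions
$$\gamma_1=1+\min\big(\log^+|2x|,\ \log^+|c|\big),\qquad
\gamma_2=\min\Big(\log^+\frac2{|x-c|},\ \log^+\frac1r\Big).$$
Both are constant on $2B$, where their sum $\gamma$ equals $L(B)$. The mean oscillation of $\gamma$ is bounded uniformly in $B$, by (b). So is its integral on $(0,1)^n$, because $\log^+(2/|x|)$ is integrable on $\R^n$. Put
$$\omega_j=d\big(x_j\gamma_1+(x_j-c_j)\gamma_2\big)=\gamma\,dx_j+x_j\,d\gamma_1+(x_j-c_j)\,d\gamma_2.$$
The last two terms are bounded by $1$ and vanish on $2B$.
\end{proof}

Next we replace the primitive of an atom by one whose partial derivatives are all controlled.

\begin{lem}\label{sobolev}
Let $b$ be a form of positive degree, supported in a ball $B$ of radius $r$, with $\|b\|_\infty\le\mu r$ and $\|db\|_\infty\le\mu$. There is a form $\beta$ supported in $2B$ such that
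$$d\beta=db,\qquad r^{-1}\|\beta\|_2+\|\nabla\beta\|_2\lesssim\mu|B|^{1/2}.$$
\end{lem}

\begin{proof}
By scaling, assume that $B$ is the unit ball and $\mu=1$. Let $\delta$ be the formal adjoint of $d$. The operator $J=(1+\delta d+d\delta)^{-1}$ is the Fourier multiplier $(1+4\pi^2|\xi|^2)^{-1}$, so it commutes with $d$. Therefore
$$b=\beta_0+d\alpha,\qquad\text{where }\beta_0=Jb+\delta J\,db,\quad\alpha=\delta Jb.$$
By Plancherel's theorem, $\beta_0$ and $\alpha$ have $W^{1,2}$ norm $\lesssim1$. Take $\zeta\in\mathcal C_c^\infty(2B)$ equal to $1$ on $B$, and put $\beta=\zeta\beta_0-d\zeta\wedge\alpha$. Then $b=\zeta b=\beta+d(\zeta\alpha)$, so $d\beta=db$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{atoms} with $p=\ell+m$. Consider one term $db$, with ball $B$ of radius $r$ and size $\mu$. Let $\beta=\sum_I\beta_I\,dx_I$ be given by Lemma \ref{sobolev}, where $I$ runs over the increasing multi-indices of length $\ell+m-1$. For each $I$ write $dx_I=dx_{I'}\wedge dx_j\wedge dx_{I''}$, with $I'$ of length $\ell-1$ and $I''$ of length $m-1$. With $\omega_j$ from Lemma \ref{bmo}, set
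$$u_I=\frac{d\beta_I\wedge dx_{I'}}{L(B)},\qquad v_I=\omega_j\wedge dx_{I''}.$$
These forms are closed, of degrees $\ell$ and $m$. Since $\omega_j=L(B)\,dx_j$ on $2B$,
$$u_I\wedge v_I=d(\beta_I\,dx_I),\qquad\text{and so}\qquad\sum_Iu_I\wedge v_I=db.$$
The coefficients of $u_I$ are derivatives of functions supported in $2B$, so they have mean zero. By (a) and the two lemmas,
$$\|u_I\|_{\Ha^1}\lesssim\frac{\mu|B|}{L(B)},\qquad\|v_I\|_{BMO^+}\lesssim1.$$
Summing over $I$ and over the atoms, we obtain the norm estimate from \eqref{size}. Moreover, by \eqref{weight} and the Cauchy--Schwarz inequality,
$$\int_{\R^n}\frac{|\beta_I(x)|}{(1+|x|)^2}\,dx\lesssim\frac{\|\beta_I\|_1}{r\,L(B)}\lesssim\frac{\mu|B|}{L(B)}.$$
So the series of all the forms $\beta_I\,dx_I$ converges absolutely in this weighted $L^1$ space. Applying $d$, the series of all the products $u_I\wedge v_I$ converges in $\mathcal S'$, in any order, to $\sum_idb_i=f$.
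\end{proof}

Every $u_I$ is in $L^2$ with compact support and every $v_I$ is bounded, so all these products are ordinary pointwise products. The scalar case does not even require Lemma \ref{sobolev}.

\begin{proof}[Proof of Theorem \ref{scalar}]
Identify functions with $n$-forms, which are all closed, and apply Proposition \ref{atoms}. The function $a_i=db_i$ is supported in $B_i$, is bounded by $\mu_i$, and has mean zero. Take $u_i=a_i/L(B_i)$, and let $v_i$ be the function $\gamma$ of Lemma \ref{bmo} for $B_i$. Then $a_i=u_iv_i$, and the estimate follows from (a) and \eqref{size}.
\end{proof}

\begin{remark}
Removing the origin avoids a real difficulty with large balls $B(0,r)$. For these, the proof of Lemma 5.4 in the arXiv version of \cite{BFGK} writes $d\psi\wedge dx_j=d(\psi/G)\wedge G\,dx_j$, with $G=\log(e+x_j^2)$. Take $\psi(x)=r^{1-n}(\log r)\,\zeta(x/r)$, where $\zeta$ is a bump function on the unit ball with $\zeta(0)\neq0$. This $\psi$ has the size allowed there, but
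$$\|d(\psi/G)\|_{1}\ge\int_{\{x_j=0\}}|\psi|\sim\log r.$$
So that factor is not uniformly bounded in $\Ha^1$, and a further argument is needed. Here such balls never occur, and Lemma \ref{growth}(ii) accounts for the cost of subdividing them.
\end{remark}

We end with the statement for vector fields, \cite[Corollary 5.6]{BFGK}.

\begin{cor}
Every $f\in\Ha^{\log}(\R^n)$ is a sum $\sum_kU_k\cdot V_k$ in $\mathcal S'$, where the $U_k$ are curl-free fields, the $V_k$ are divergence-free fields, and
$$\sum_k\|U_k\|_{\Ha^1}\|V_k\|_{BMO^+}\lesssim\|f\|_{\Ha^{\log}}.$$
The same holds with the two differential conditions exchanged.
\end{cor}

\begin{proof}
Closed $1$-forms correspond to curl-free fields, and closed $(n-1)$-forms to divergence-free fields. Up to sign, their wedge product corresponds to the scalar product. Apply Theorem \ref{main} with $(\ell,m)=(1,n-1)$ or $(n-1,1)$.
\end{proof}

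\end{document}
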